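\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}

\setlist[enumerate]{itemsep=4pt, topsep=4pt, label=\textup{(\roman*)}}
\setlist[itemize]{itemsep=4pt, topsep=4pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\sgn{\operatorname{sgn}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\U{\mathrm{U}}
\def\MVW{\mathrm{MVW}}
\def\CC{\mathbb{C}}
\def\II{\mathbb{I}}
\def\KK{\mathbb{K}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\Cl{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\cc{\mathfrak{c}}
\def\kk{\mathbf{k}}

\title{Prasad's conjectures and higher theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

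\begin{document}

\begin{abstract}
Gan and Ichino proved Prasad's conjectures, which give the Langlands parameter of the small theta lift for $p$-adic unitary dual pairs of (almost) equal rank.
We determine exactly when their formulas describe the entire theta lift.
More generally, let $\pi$ be any irreducible representation of a unitary group in $n$ variables, and let $m \ge n$.
We show that the big theta lifts of $\pi$ to both unitary groups in $m$ variables are irreducible or zero, with no higher lifts, if and only if the standard $L$-factor of $\pi$, twisted by the splitting character, is holomorphic at $(m-n+1)/2$.
The main point is that a pole always produces an extra constituent.
To prove this, we identify Euler characteristics of theta lifts with the generators of a Clifford algebra.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The theta lift of an irreducible representation of a $p$-adic unitary group has finite length, and Howe duality singles out one of its constituents.
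This constituent is known explicitly in terms of the local Langlands correspondence \cite{gi2}, \cite{ag}, \cite{bh}.
Here we determine when the lift contains nothing else.

\subsection{Theta lifts}

Let $E/F$ be a quadratic extension of nonarchimedean local fields of characteristic $0$.
Let $W$ be a skew-Hermitian space of dimension $n$ over $E$, and let $V$ be one of the two Hermitian spaces $V^\pm$ of dimension $m$.
An additive character $\psi$ of $F$ and a pair of splitting characters $(\chi_V,\chi_W)$ determine a Weil representation $\omega$ of $\U(V) \times \U(W)$, as in \cite[\S 4.1]{gi2}.
For a smooth representation $\pi$ of $\U(W)$ of finite length, put
\[
 \Theta_V^i(\pi) = H_i(\U(W), \omega \otimes \pi^{\MVW}), \qquad
 \vartheta_V(\pi) = \sum_{i \ge 0} (-1)^i \, \Theta_V^i(\pi).
\]
Here $\MVW$ is the M{\oe}glin--Vign\'eras--Waldspurger involution, and the sum is taken in the Grothendieck group.

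Suppose that $\pi$ is irreducible, so that $\pi^{\MVW} \cong \pi^\vee$.
Then $\Theta_V(\pi) := \Theta^0_V(\pi)$ is the big theta lift.
Its maximal semisimple quotient is the small theta lift $\theta_V(\pi)$, which is zero or irreducible by Howe duality \cite{gt}.
For $i>0$, the representations $\Theta_V^i(\pi)$ are the higher theta lifts of Adams--Prasad--Savin \cite{aps}.
They are dual to the spaces of smooth vectors in $\Ext^i_{\U(W)}(\omega,\pi)$.

\subsection{Prasad's conjectures}

Write $\pi = \pi(\phi,\eta)$, where $\phi$ is an $L$-parameter and $\eta$ is a character of its component group $S_\phi$.
Gan and Ichino \cite[Theorem 1.3]{gi2} proved the following formulas of D.~Prasad for the parameter $(\theta(\phi),\theta(\eta))$ of $\theta_V(\pi)$.
\begin{itemize}
\item[(P1)] If $m=n$, then $\theta(\phi) = \phi \otimes \chi_V^{-1}\chi_W$. On the generator of $S_\phi$ attached to a summand $\phi_i$, the ratio $\theta(\eta)/\eta$ is the root number $\epsilon(\frac12, \phi_i \otimes \chi_V^{-1}, \psi^E_2)$.
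\item[(P2)] If $m=n+1$, then $\theta(\phi) = (\phi \otimes \chi_V^{-1}\chi_W) \oplus \chi_W$, and $\theta(\eta)$ extends $\eta$.
\end{itemize}
In both cases, $\theta_V(\pi)$ is nonzero exactly when some character $\theta(\eta)$ of this form belongs to $\U(V)$.

These formulas concern one quotient of one of the representations $\Theta_V^i(\pi)$.
See-saw identities involve all of $\Theta_V(\pi)$, and their $\Ext$ versions involve every $\Theta_V^i(\pi)$.
For this reason the application to the Gross--Prasad conjecture in \cite{gi2} needs separate irreducibility theorems, for tempered parameters \cite[Appendix C]{gi1} and for generic ones \cite[\S 9.2]{gi2}.

\subsection{Aim of this paper}

For an irreducible representation $\pi = \pi(\phi,\eta)$ of $\U(W)$, consider three conditions:
\begin{itemize}
\item[(L)] $L(s, \phi \otimes \chi_V^{-1})$ is holomorphic at $s = (m-n+1)/2$.
\item[($\Theta$)] For both $V = V^\pm$, we have $\Theta_V(\pi) = \theta_V(\pi)$ and $\Theta_V^i(\pi) = 0$ for all $i>0$.
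\item[(EP)] For both $V = V^\pm$, the virtual representation $\vartheta_V(\pi)$ is a multiple, possibly zero, of $\theta_V(\pi)$.
\end{itemize}
Clearly ($\Theta$) implies (EP). We prove:

\begin{thm} \label{T:main}
Let $m \ge n$. For every irreducible smooth representation $\pi$ of $\U(W)$, the conditions \textup{(L)}, $(\Theta)$ and \textup{(EP)} are equivalent.
\end{thm}

In particular, ($\Theta$) depends only on the $L$-packet of $\pi$.
In (almost) equal rank, we obtain the following strengthening of (P1) and (P2).
Let $I(\phi,\eta)$ be the standard module with quotient $\pi(\phi,\eta)$.

\begin{thm} \label{T:prasad}
Let $m=n$ or $m=n+1$.
\begin{enumerate}
\item For every $(\phi,\eta)$, the higher lifts of $I(\phi,\eta)$ vanish and
\[ \Theta_V(I(\phi,\eta)) \cong I(\theta(\phi),\theta(\eta)), \]
where the right-hand side is zero if $\theta_V(\pi(\phi,\eta)) = 0$.
\item The same statement with $\pi(\cdot,\cdot)$ in place of $I(\cdot,\cdot)$ holds for both $V^\pm$ if and only if $\phi$ satisfies \textup{(L)}.
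\item Let $m=n$. Consider the category of finite length representations of the two groups $\U(W^\pm)$ all of whose constituents satisfy \textup{(L)}. The functor $\Theta_{V^+} \oplus \Theta_{V^-}$ is an equivalence from this category to the analogous category for $\U(V^\pm)$.
\end{enumerate}
\end{thm}

Some remarks on these theorems and on earlier work are in order.

\begin{itemize}
\item The implication (L) $\Rightarrow$ ($\Theta$) is the easy half.
Chen--Zou \cite{cz} proved ($\Theta$) under the stronger hypothesis that $\chi_V|\cdot|^{\pm(m-n+1)/2}$ does not occur in the supercuspidal support of $\pi$, and we deduce the implication from their theorem in \S \ref{S:suff}.
For tempered representations and symplectic-orthogonal pairs, the irreducibility problem is treated in \cite{muic2} and its predecessor.

\item The substance of the paper is the converse (EP) $\Rightarrow$ (L), which holds with no assumption on $\pi$.

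\item For dual pairs of general linear groups, sufficient conditions in terms of $L$-factors are due to Fang--Sun--Xue \cite{fsx} and Chen--Li--Long--Tang--Zou \cite{clltz}, and the latter authors raised the question of a converse.
In that setting Droschl \cite{dr} proved the analog of Theorem \ref{T:prasad}(i) in equal rank and computed the higher lifts of ladder representations.
The analog of Theorem \ref{T:main} is false for those pairs, even in equal rank (see \S \ref{SS:typeII}).

\item No part of ($\Theta$) can be dropped.
In \S \ref{S:ex} we show that (L) does not follow from irreducibility alone, from the vanishing of higher lifts alone, or from both properties for a single space $V$.
The theorem also fails for $m<n$.
We do not give a criterion for these weaker properties or for $m<n$.
\end{itemize}

\subsection{The Clifford algebra}

When (L) fails, the extra constituent may occur only in a higher lift, and only in the tower where the small lift is zero.
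We therefore work with Euler characteristics, in three steps.

\begin{itemize}
\item By taking highest derivatives, we reduce to representations whose Jacquet modules can begin with only two exponents.

\item We show that, after conjugation by the Aubert involution, the maps $\vartheta_{V^\pm}$ for varying $m$ are the generators $\xi_i^\pm$ of a Clifford algebra acting on a Fock module (Proposition \ref{P:clifford}).
The anticommutators are parabolic inductions.
This holds for every $m$, including $m<n$.

\item We show that a representation left by the first step is an eigenvector of a certain number operator.
If (EP) held, it would then be killed by two elements of the Clifford algebra with nonzero anticommutator, which is impossible.
\end{itemize}

The products of columns used in the last step were suggested by M{\oe}glin's construction of Arthur packets \cite{m2} and by the signed tableaux attached to representations of the real groups $\U(p,q)$ \cite{bv}, \cite{tr}.
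No result of these papers is needed.

\subsection*{Notation}

All representations are smooth and complex, and parabolic induction and Jacquet functors are normalized.
We write $\nu = |\det|_E$, and $S_a$ for the irreducible representation of $\SL_2(\CC)$ of dimension $a$, with $S_0 = 0$.
The unique irreducible subrepresentation of $\nu^y \times \nu^{y-1} \times \dots \times \nu^x$ is denoted by $\Delta[x,y]$.
For a representation $\rho$ of $\GL_d(E)$, we write $\rho^*$ for its conjugate dual and $\rho^k$ for $\rho \times \dots \times \rho$.
We use the local Langlands correspondence of \cite{mok}, \cite{kmsw}, with the normalizations and properties listed in \cite[\S 2]{gi2}.

\section{\textbf{Local Langlands correspondence and Jacquet modules}}

This section fixes conventions and collects the facts about Jacquet modules that we need.

\subsection{Conventions}

We fix the parity of $m-n$.
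From now on $l$ denotes an integer of this parity, and
\[ s_l = \frac{l+1}{2}, \qquad \II = s_l + \ZZ. \]
Scaling a form by an element of trace zero identifies Hermitian and skew-Hermitian unitary groups \cite[\S 2.4]{gi2}, and we write $G_k^\pm$ for the groups in $k$ variables.

Changing $\chi_W$ only twists all lifts by a character.
So if $l$ is even, we assume that $\chi_W = \chi_V$, and we consider only $k \equiv n \bmod 2$.
Put $\chi_k = \chi_V$ if $k \equiv n \bmod 2$ and $\chi_k = \chi_W$ if $k \equiv m \bmod 2$.
Lifts from $G_k^\pm$ to $G^\pm_{k+l}$ are formed with $(\chi_k,\chi_{k+l})$ in place of $(\chi_V,\chi_W)$.

We now absorb these characters into the notation.
For a representation $\pi$ of $G_k^\pm$, we let $\tau \rtimes \pi$ be the representation induced from $\tau\chi_k \otimes \pi$.
Likewise, $\pi(\phi,\eta)$ and $I(\phi,\eta)$ now have $L$-parameter $\phi \otimes \chi_{\dim \phi}$.
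Thus $\phi$ is always conjugate self-dual with sign $(-1)^{l-1}$, and $S_{2x+1}$ has this sign exactly when $x \in \II$.

Let $\R$ be the direct sum of the Grothendieck groups of all these groups, tensored with $\QQ$.
The irreducible representations and the standard modules are two bases of $\R$, related by a unitriangular matrix.

\subsection{Derivatives}

Let $\rho$ be an irreducible supercuspidal representation of $\GL_d(E)$.
Given a finite length representation of $G_k^\pm$, take its Jacquet module for the Levi subgroup $\GL_d(E) \times G^\pm_{k-2d}$.
Keep the summand whose $\GL_d(E)$-constituents are $\rho\chi_k$, and take Whittaker coinvariants for $\GL_d(E)$.
This defines an exact functor $D_\rho$.
We put $D_x = D_{\nu^x}$, and we call $\rho$ \emph{foreign} if it is not of the form $\nu^x$ with $x \in \II$.

A \emph{word} of $\pi$ is a sequence $w = (\rho_1,\dots,\rho_r)$ such that $D_w\pi := D_{\rho_r} \cdots D_{\rho_1}\pi \ne 0$.
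In words we abbreviate $\nu^x$ to $x$.
Suppose that the minimal Jacquet module of $\tau$ is $\rho_1 \otimes \dots \otimes \rho_k$.
By the geometric lemma, the words of $\tau \rtimes \pi$ are the shuffles of
\begin{equation} \label{E:shuffle}
 (\rho_1,\dots,\rho_a), \quad (\rho_k^*,\dots,\rho_{b+1}^*), \quad \text{and a word of $\pi$} \qquad (0 \le a \le b \le k),
\end{equation}
and each shuffle contributes one term to the derivative. For example, in $\R$ we have
\begin{align}
 D_\rho(\rho' \rtimes \pi) & = (\delta_{\rho,\rho'} + \delta_{\rho^*,\rho'})\, \pi + \rho' \rtimes D_\rho \pi, \label{E:leib1} \\
 D_z(\Delta[x,y] \rtimes \pi) & = \delta_{z,y}\, \Delta[x,y-1] \rtimes \pi + \delta_{z,-x}\, \Delta[x+1,y] \rtimes \pi + \Delta[x,y] \rtimes D_z\pi. \label{E:leib2}
\end{align}
The next lemma is a standard consequence of \eqref{E:leib1} and Frobenius reciprocity; see \cite[Lemma 3.1.3]{j} and \cite[\S 3]{am}.

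\begin{lem} \label{L:der}
Let $\pi$ be irreducible, and let $k$ be maximal with $D_\rho^k\pi \ne 0$.
\begin{enumerate}
\item All constituents of $D_\rho^k\pi$ are isomorphic to one representation $\pi'$, and $\pi \hookrightarrow \rho^k \rtimes \pi'$.
\item Suppose that $\rho \not\cong \rho^*$. Then $D_\rho^k\pi = k!\,\pi'$ in $\R$. Moreover, $\pi$ is the unique irreducible subrepresentation of $\rho^k \rtimes \pi'$ and the unique irreducible quotient of $(\rho^*)^k \rtimes \pi'$, and it occurs once in each.
\end{enumerate}
\end{lem}

We call $\pi'$ the \emph{highest $\rho$-derivative} of $\pi$, and $k$ its order.
In case (ii), $\pi$ is determined by $k$ and $\pi'$.
Hence the kernel of any power of $D_\rho$ on $\R$ is then spanned by irreducible representations.

We write $\pi \mapsto \hat\pi$ for the Aubert involution \cite{au}, normalized to preserve irreducible representations and extended linearly to $\R$.
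It satisfies $\widehat{\tau \rtimes \pi} = \hat\tau \rtimes \hat\pi$ and $D_\rho\hat\pi = \widehat{D_{\rho^*}\pi}$.

\subsection{Tempered representations}

Let $\phi_1$ and $\phi_2$ be sums of irreducible conjugate self-dual representations of sign $(-1)^{l-1}$. Put
\[ e(\phi_1,\phi_2) = \sum_\eta \eta(z_{\phi_2})\, \pi(\phi_1 \oplus \phi_2,\eta) \in \R, \]
where $z_{\phi_2}$ is the image of $(1_{\phi_1},-1_{\phi_2})$ in the component group and $\eta$ runs over all characters.
If $\phi_1$ and $\phi_2$ are each multiplicity-free, $\rho$ is unitary and $x$ is real, then
\begin{equation} \label{E:jac}
 D_{\rho\nu^x}\, e(\phi_1,\phi_2) = e(\phi_1^-,\phi_2) + e(\phi_1,\phi_2^-).
\end{equation}
Here $\phi_i^-$ is obtained from $\phi_i$ by replacing $\rho \boxtimes S_{2x+1}$ with $\rho \boxtimes S_{2x-1}$.
The corresponding term is omitted unless $x>0$ and $\phi_i$ contains $\rho \boxtimes S_{2x+1}$.

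For quasi-split groups this known formula follows from the endoscopic character identities, because Jacquet functors commute with transfer.
The method is M{\oe}glin's \cite{m1}; see also \cite[\S\S 6--7]{xu}, \cite{at} and \cite[Appendix C]{agikms}.
The non-quasi-split even unitary groups reduce to the odd ones.
Indeed, take the lift with $m=n+1$ for an auxiliary splitting character unrelated to $\rho$, $\phi_1$ and $\phi_2$.
By Theorem \ref{T:prasad}(i) it is injective on Grothendieck groups and respects $\eta$, and by \eqref{E:comm} below it commutes with $D_{\rho\nu^x}$.
There is no circularity, since \eqref{E:jac} is first used in \S \ref{S:prep}.

\subsection{Regular representations}

Let $l \ge 0$. We say that $\pi(\phi,\eta)$ is \emph{$l$-regular} if $L(s,\phi)$ is holomorphic at $s_l$, and \emph{$l$-singular} otherwise.
Thus (L) says that $\pi$ is $(m-n)$-regular.

\begin{lem} \label{L:sing}
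An irreducible representation $\pi$ is $l$-singular if and only if it has a word
\begin{equation} \label{E:sing}
 (x_1,\dots,x_r,-s_l) \quad \text{with $r \ge 0$, $x_i \in \II$ and $x_i < -s_l$.}
\end{equation}
\end{lem}

\begin{proof}
By the Langlands classification, there is an embedding
\begin{equation} \label{E:costd}
 \pi \hookrightarrow \Delta[a_1,b_1] \times \dots \times \Delta[a_t,b_t] \times \tau \rtimes \pi_0,
\end{equation}
where $b_i \in \II$, $a_i+b_i<0$, $\tau$ has foreign support and $\pi_0$ is tempered.
Since unlinked segments commute, we may assume that $b_1 \le \dots \le b_t$.
As $s_l>0$, the $L$-factor has a pole at $s_l$ exactly when some $b_i$ equals $-s_l$.
In that case Frobenius reciprocity gives a word \eqref{E:sing}.

Conversely, write a word \eqref{E:sing} as a shuffle, using \eqref{E:shuffle}.
We have $-a_i>0$, and no word of $\pi_0$ begins with a negative exponent.
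So only initial parts of the sequences $(b_i,b_i-1,\dots)$ with $b_i \le -s_l$ can occur, and the letter $-s_l$ must be one of the $b_i$.
\end{proof}

\section{\textbf{Higher theta lifts}}

Fix a Witt tower for the target group.
For a representation $\pi$ of $G_n^\pm$, write $\Theta_l^i(\pi)$, $\theta_l(\pi)$ and $\vartheta_l(\pi)$ for its lifts to the member of dimension $n+l$.
They are zero if there is no such member.
If $\pi$ is irreducible and $l \ge 0$, then $\theta_l(\pi) \ne 0$ for at least one of the two towers, by the conservation relation \cite{sz}.

The following proposition is the homological form of Kudla's filtration; compare \cite{aps} and \cite[\S 5]{cz}.

\begin{prop} \label{P:kudla}
Let $l$ be of either sign, and let $\pi$ and $\tau$ have finite length.
\begin{enumerate}
\item Each $\Theta_l^i(\pi)$ has finite length, and $\vartheta_l(\tau \rtimes \pi) = \tau \rtimes \vartheta_l(\pi)$.
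\item If $\tau$ is irreducible, essentially square-integrable and not of the form $\Delta[x,-s_l]$, then $\Theta_l^i(\tau \rtimes \pi) \cong \tau \rtimes \Theta_l^i(\pi)$.
\item If $\rho \ne \nu^{1-s_l}$, then $D_\rho\Theta_l^i(\pi) \cong \Theta_l^i(D_\rho\pi)$. For $x = 1-s_l$, there is a long exact sequence
\[ \cdots \longrightarrow \Theta_l^i(D_x\pi) \longrightarrow D_x\Theta_l^i(\pi) \longrightarrow \Theta_{l-2}^i(\pi) \longrightarrow \Theta_l^{i-1}(D_x\pi) \longrightarrow \cdots. \]
\end{enumerate}
\end{prop}

\begin{proof}
We recall the filtration of \cite{ku}, \cite[Lemma C.2]{gi1}, omitting splitting characters.
The Jacquet module of $\omega$ for the Levi subgroup $\GL_k(E) \times \U(V_{m-2k})$ of $\U(V)$ has successive quotients $J^0,\dots,J^k$, with $J^0$ at the top.
The piece $J^a$ is parabolically induced from the tensor product of the character $\nu^{(k-a-l)/2}$ of $\GL_{k-a}(E)$, the regular representation of $\GL_a(E)$, and the Weil representation of $\U(V_{m-2k}) \times \U(W_{n-2a})$.
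The same holds with $V$ and $W$ exchanged and $l$ replaced by $-l$.

By Shapiro's lemma, $\Theta_l^i(\tau \rtimes \pi)$ is computed from the Jacquet module on the side of $W$.
The piece $J^k$ contributes $\tau \rtimes \Theta_l^i(\pi)$.
For $a<k$, the contribution of $J^a$ is built from terms having a factor $H_*(\GL_{k-a}(E), \nu^{(k-a+l)/2} \otimes \tau_1)$, where $\tau_1 \otimes \tau_2$ is a constituent of a Jacquet module of $\tau$.
This factor is finite dimensional, and its Euler characteristic is zero because the center is noncompact.
It vanishes unless $\tau_1$ has support $\{\nu^{-s_l}, \nu^{-s_l-1}, \dots, \nu^{-s_l-k+a+1}\}$.
This gives (ii), and also the formula in (i) once finiteness is known.

Finiteness is clear for supercuspidal representations, which have no higher lifts.
Any other irreducible representation embeds in some $\rho \rtimes \pi'$, whose lifts have finite length by the above and induction on $n$.
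Since homology vanishes in large degree, descending induction on $i$ now proves (i).

For (iii), use the Jacquet module on the side of $V$.
Only $J^k$, and also $J^0$ when $k=1$, can have a supercuspidal component for $\GL_k(E)$.
By Shapiro's lemma, $J^k$ contributes $\Theta_l^i(D_\rho\pi)$.
When $k=1$, the piece $J^0$ contributes $\nu^{1-s_l} \otimes \Theta^i_{l-2}(\pi)$.
\end{proof}

In particular, as operators on $\R$,
\begin{equation} \label{E:comm}
 D_\rho\,\vartheta_l = \vartheta_l\,D_\rho + \delta_{\rho,\nu^{1-s_l}}\,\vartheta_{l-2}.
\end{equation}

\begin{lem} \label{L:words}
Let $\pi$ be irreducible and $\sigma = \theta_l(\pi) \ne 0$.
A word of $\sigma$ without the letter $1-s_l$ is a word of $\pi$.
A word of $\pi$ without the letter $s_l$ is a word of $\sigma$.
\end{lem}

\begin{proof}
In the first case $D_w\sigma$ is a quotient of $D_w\Theta^0_l(\pi) = \Theta^0_l(D_w\pi)$.
For the second, exchange the two groups and note that $1-s_{-l} = s_l$.
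\end{proof}

\section{\textbf{(L) $\Longrightarrow$ ($\Theta$)}}
\label{S:suff}

\subsection{Descent from a high lift}

We recover $\Theta_l^i(\pi)$ from a Jacquet module of a much higher lift, a device also used for small lifts in \cite{bh}.

\begin{prop} \label{P:suff}
Let $l \ge 0$ and let $\pi$ be $l$-regular. Then $\Theta_l^0(\pi) = \theta_l(\pi)$, and $\Theta_l^i(\pi) = 0$ for $i>0$.
\end{prop}

\begin{proof}
Put $s = s_l$. Choose $L > \max(l,3)$ so large that $\nu^{\pm s_L}$ does not occur in the supercuspidal support of $\pi$.
By Chen--Zou \cite[\S\S 5--6]{cz}, $\Theta_L^i(\pi) = 0$ for $i>0$, and $\Theta_L^0(\pi)$ is zero or irreducible.

Let $l < l' \le L$ and $x = 1-s_{l'}$, so that $x \le -s$.
Apply $D_{-s} \cdots D_{x+1}$ to the long exact sequence of Proposition \ref{P:kudla}(iii) for $l'$.
This functor commutes with $\Theta_{l'}^i$, and $D_{-s} \cdots D_x\pi = 0$ by Lemma \ref{L:sing}. Hence
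\[ D_{-s} \cdots D_x\, \Theta_{l'}^i(\pi) \cong D_{-s} \cdots D_{x+1}\, \Theta^i_{l'-2}(\pi). \]
By iteration,
\[ D_w\Theta_L^i(\pi) \cong \Theta_l^i(\pi), \qquad w = (1-s_L, 2-s_L, \dots, -s). \]
So the higher lifts vanish.

Suppose that $\sigma = \theta_l(\pi) \ne 0$, and let $Z$ be the character of $\GL_{(L-l)/2}(E)$ whose minimal Jacquet module is $w$.
The top piece of Kudla's filtration gives an embedding $\Theta^0_L(\pi) \hookrightarrow Z \rtimes \sigma$.
Consider a shuffle \eqref{E:shuffle} for $Z \rtimes \sigma$ which equals $w$.
It contains no letter $\rho_i^*$, since these are positive.
Its last letter does not come from $\sigma$, because $\sigma$ has no word \eqref{E:sing} by Lemma \ref{L:words}.
So it is the last letter of $Z$, and then all of $w$ comes from $Z$.
Thus $D_w(Z \rtimes \sigma) = \sigma$, which forces $\Theta_l^0(\pi) = \sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{T:prasad}}

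Write $I(\phi,\eta) = \tau_1 \times \dots \times \tau_r \rtimes \pi_0$, with $\pi_0$ tempered and each $\tau_t$ essentially square-integrable with positive exponent.
By Proposition \ref{P:kudla}(ii),
\[ \Theta_l^i(I(\phi,\eta)) \cong \tau_1 \times \dots \times \tau_r \rtimes \Theta_l^i(\pi_0). \]
Since $\pi_0$ is $l$-regular, (i) follows from Proposition \ref{P:suff} and from (P1) and (P2) for $\pi_0$.
Part (ii) is Theorem \ref{T:main} combined with (P1) and (P2).

For (iii), let $\Theta$ be the functor in question and $\Theta'$ the analogous functor in the opposite direction.
Put $\pi^\dagger = (\pi^\vee)^{\MVW}$; this duality fixes irreducible representations.
Both $\Hom(\Theta(\pi),\sigma)$ and $\Hom(\Theta'(\sigma^\dagger),\pi^\dagger)$ are the space of invariant linear forms on $\omega \otimes \pi^{\MVW} \otimes \sigma^\vee$.
Hence $\sigma \mapsto \Theta'(\sigma^\dagger)^\dagger$ is right adjoint to $\Theta$.
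By Proposition \ref{P:suff} and (P1), the two adjoint functors are exact on our categories and induce mutually inverse bijections on irreducible objects.
The unit and counit are nonzero on irreducible objects, hence isomorphisms.
By induction on the length, they are isomorphisms on all objects.

\section{\textbf{(EP) $\Longrightarrow$ (L)}}
\label{S:red}

Fix $l \ge 0$ and put $s = s_l$.
Suppose that some $l$-singular representation $\pi$ satisfies (EP), and choose one with $n$ minimal.

\subsection{Highest derivatives}

Let $\rho \ne \nu^{1-s}$, and suppose that the highest $\rho$-derivative $\pi'$ of $\pi$ has order $k>0$.
We claim that $\pi'$ satisfies (EP).

Fix a tower and put $\sigma = \theta_l(\pi)$.
By \eqref{E:comm}, $\vartheta_l(\pi')$ is a multiple of $D_\rho^k\sigma$, so we may assume that $D_\rho^k\sigma \ne 0$.
As $D_\rho^{k+1}\sigma = 0$ by Lemma \ref{L:words}, all constituents of $D_\rho^k\sigma$ are isomorphic to one representation $\sigma'$.
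Now $D_\rho^k\sigma$ is a quotient of $\Theta^0_l(D_\rho^k\pi)$, and $\Theta^0_l$ is right exact.
So $\sigma'$ is a quotient of $\Theta^0_l(\pi')$, which proves the claim.

By minimality, $\pi'$ is $l$-regular.
On the other hand, a word \eqref{E:sing} of $\pi$ is a word of $\rho^k \rtimes \pi'$.
If $\rho \ne \nu^{\pm s}$, deleting the letters that come from $\rho^k$ leaves a word \eqref{E:sing} of $\pi'$, which is impossible.
We conclude that
\[ D_\rho\pi = 0 \quad \text{for} \quad \rho \ne \nu^{-s},\ \nu^{1-s},\ \nu^s. \]
In particular, the word \eqref{E:sing} has $r=0$, so that $D_{-s}\pi \ne 0$.

\subsection{The exponent $s$}

If $l=0$, then $s = 1-s$. We show that $D_s\pi = 0$ when $l \ge 1$.

Suppose not. Let $\pi'$ and $\pi''$ be the highest derivatives of $\pi$ for $\nu^s$ and $\nu^{-s}$, of orders $k \ge 1$ and $c \ge 1$.
We have seen that $\pi'$ is $l$-regular, so $D_{\pm s}\pi' = 0$.
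Since $\pi \hookrightarrow (\nu^s)^k \rtimes \pi'$, we get $c \le k$ and $D_s^{k-c+1}\pi'' = 0$ from \eqref{E:leib1}.

The representation $\Pi = (\nu^s)^c \rtimes \pi''$ has $\pi$ as its unique irreducible quotient, with multiplicity one.
As $D_s^k\pi \ne 0$, the highest $\nu^s$-derivative of $\pi''$ has order $k-c$ and equals $\pi'$.
Hence $\Pi \hookrightarrow (\nu^s)^k \rtimes \pi'$, so $\pi$ is also a subrepresentation of $\Pi$. Therefore
\[ \pi = (\nu^s)^c \rtimes \pi''. \]
It follows that $D_x\pi'' = 0$ for all $x \le -s$.
So $\pi''$ is both $l$-regular and $(l+2)$-regular.

Choose a tower with $\theta_l(\pi') \ne 0$, and put $\sigma = \vartheta_l(\pi'')$ and $\Sigma = \vartheta_{l+2}(\pi'')$.
By Proposition \ref{P:suff} and \eqref{E:comm},
\[ D_s^{k-c}\sigma \ne 0, \qquad D_{-s}\Sigma = \sigma, \qquad D_s^{k-c+1}\Sigma = 0. \]
In particular $\sigma$ and $\Sigma$ are irreducible, and $\Sigma$ is a constituent of $\nu^s \rtimes \sigma$.
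Now $\vartheta_l(\pi) = (\nu^s)^c \rtimes \sigma$ is the class of a representation which is not killed by $D_s^k$.
It contains $(\nu^s)^{c-1} \rtimes \Sigma$, which is killed by $D_s^k$.
So it has two nonisomorphic constituents, contrary to (EP).

\subsection{The remaining case}

Theorem \ref{T:main} is now reduced to the following statement, which occupies \S\S \ref{S:prep}--\ref{S:proof}.

\begin{thm} \label{T:two}
Let $l \ge 0$. Let $\pi$ be an irreducible representation such that $D_{-s_l}\pi \ne 0$ and $D_\rho\pi = 0$ for all $\rho \ne \nu^{-s_l}, \nu^{1-s_l}$.
Then $\pi$ does not satisfy \textup{(EP)}.
\end{thm}

\section{\textbf{Preparations for the proof of Theorem \ref{T:two}}}
\label{S:prep}

\subsection{A Fock module}

Let $\A$ be the polynomial ring over $\QQ$ in variables $X_{ik} = X_{ki}$, for $i,k \in \II$ with $i+k \ge 0$.
Put $X_{ik} = 1$ if $i+k=-1$, and $X_{ik} = 0$ if $i+k<-1$.
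The ring $\A$ acts on $\R$, with $X_{ik}$ acting by $\pi \mapsto \Delta[-i,k] \rtimes \pi$.

Let $\Cl$ be the Clifford algebra over $\A$ with generators $\xi_i^\pm$ ($i \in \II$) and relations
\[
 \xi_i^+\xi_k^- + \xi_k^-\xi_i^+ = X_{ik}, \qquad \xi_i^\epsilon\xi_k^\epsilon + \xi_k^\epsilon\xi_i^\epsilon = 0.
\]
Let $\M$ be its quotient by the right ideal generated by the $\xi_i^\pm$ with $i<-\frac12$ and, if $l$ is even, by $\xi^-_{-1/2}$.
This is a right $\Cl$-module, free over $\A$.
We grade it by \emph{charge}, $\M = \bigoplus_{d \in \ZZ} \M_d$, where $\xi_i^\pm$ has charge $\pm1$.
For $x \in \II$, define a derivation $D_x$ of $\Cl$ by
\[ D_x\xi_i^\pm = \delta_{x,i}\,\xi_{i-1}^\pm, \qquad D_xX_{ik} = \delta_{x,i}X_{i-1,k} + \delta_{x,k}X_{i,k-1}. \]
It descends to each $\M_d$.

An \emph{ordered monomial} is a product
\begin{equation} \label{E:mon}
 \xi_{i_1}^{\epsilon_1} \cdots \xi_{i_N}^{\epsilon_N}, \qquad -\tfrac12 \le i_1 \le \dots \le i_N,
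\end{equation}
in which adjacent factors with equal index have opposite signs, and the index $-\frac12$ occurs at most once, with sign $+$.
The products of ordered monomials with monomials in the variables $X_{ik}$, $i<k$, form a $\QQ$-basis of $\M$.

Put $d_0 = 0$ if $l$ is odd and $d_0 = \frac12$ if $l$ is even.
Define ordered monomials $v_d \in \M_d$ by $v_0 = 1$ and
\[ v_{d+1} = v_d\,\xi^+_{d-d_0} \quad (d \ge 0), \qquad v_{d-1} = v_d\,\xi^-_{d_0-d} \quad (d \le 0). \]
They are killed by every $D_x$.
The relations give $v_d\,\xi^\epsilon_{\epsilon(d-d_0)} = v_{d+\epsilon}$ for all $d$ and $\epsilon$. Applying the $D_x$, we deduce that
\begin{equation} \label{E:first}
 v_d\,\xi_i^\epsilon \ne 0 \iff i \ge \epsilon(d-d_0).
\end{equation}
Finally, let $g \mapsto \bar g$ be the automorphism of $\Cl$ which exchanges the two signs, and put $\kappa(g) = v_{2d_0}\bar g$.
This is an $\A$-linear involution of $\M$ which commutes with the $D_x$ and permutes the ordered monomials.
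It satisfies $\kappa(v_d) = v_{2d_0-d}$ and $\kappa(g\xi_i^\epsilon) = \kappa(g)\xi_i^{-\epsilon}$.

\subsection{Realizations}

Let $\cc = (\phi^\circ,\eta^\circ)$ be the parameter of a supercuspidal representation, where $\phi^\circ$ has no summand of the form $S_a$.
Define $\Phi_\cc : \M \to \R$ as follows.
It sends \eqref{E:mon} to the tempered representation $\pi(\phi,\eta)$ with
\[ \phi = \phi^\circ \oplus \bigoplus_{t=1}^N S_{2i_t+1}, \qquad \eta|_{S_{\phi^\circ}} = \eta^\circ, \qquad \eta(S_{2i_t+1}) = (-1)^{t-1}\epsilon_t, \]
where $\eta(S_a)$ is the value of $\eta$ on the generator attached to $S_a$, and $\eta(S_0) = 1$.
We extend it linearly with respect to the $X_{ik}$ with $i<k$.
It maps the basis of each $\M_d$ to distinct standard modules.
If $l$ is even, then $\Phi_\cc \circ \kappa = \Phi_\cc$.

\begin{lem} \label{L:model}
The map $\Phi_\cc$ is $\A$-linear and commutes with $D_x$ for all $x \in \II$.
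Its image is killed by $D_\rho$ for all foreign $\rho$.
\end{lem}

\begin{proof}
The defining formula holds for every product with weakly increasing indices $\ge -\frac12$, if we read it as zero when the conditions on $\eta$ are inconsistent.
Inserting $X_{ii} = \xi_i^+\xi_i^- + \xi_i^-\xi_i^+$ adds $2S_{2i+1}$ to $\phi$ and sums over all extensions of $\eta$.
This is the decomposition of $\Delta[-i,i] \rtimes \pi(\phi,\eta)$ given in \cite[\S 2.5]{gi2}, so $\Phi_\cc$ is $\A$-linear.

By \eqref{E:leib2}, it is enough to check the other assertions on generators of $\M$ over $\A$.
Put $a_i = \xi_i^+ + \xi_i^-$ and $b_i = \xi_i^+ - \xi_i^-$; every $a_i$ anticommutes with every $b_k$.
As generators we take the products of distinct elements $a_i$, $b_i$ with weakly increasing indices $\ge -\frac12$.
For any such product, with or without repeated factors, let $T$ be the set of places occupied by the $b$'s.
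Let $\phi_1$ and $\phi_2$ be the sums of the $S_{2i+1}$ over the factors $a_i$ and $b_i$ respectively.
Expanding the product shows that its image is
\[ \prod_{t \in T} (-1)^{t-1} \cdot \sum_{\eta} \eta(z_{\phi_2})\,\pi(\phi^\circ \oplus \phi_1 \oplus \phi_2,\eta), \]
where $\eta$ runs over the extensions of $\eta^\circ$.
By Fourier inversion on $S_{\phi^\circ}$, formula \eqref{E:jac} applies to this sum.

If both $a_x$ and $b_x$ occur, we may interchange them so that the factor to be differentiated comes first.
Lowering its index then keeps the indices weakly increasing and does not change $T$.
For $x \le 0$, the result is zero in $\M$.
Hence the Leibniz rule for $D_x$ on $\M$ is exactly \eqref{E:jac}.
For foreign $\rho$, formula \eqref{E:jac} affects only $\phi^\circ$, and it gives zero because $\pi(\phi^\circ,\eta^\circ)$ is supercuspidal.
\end{proof}

A \emph{realization} of $\M_d$ is the restriction to $\M_d$ of some $\Phi_\cc$ or $\Phi_\cc \circ \kappa$. It is injective.
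Given a realization $\Phi$, we call $g \in \M_d$ \emph{irreducible} if $\Phi(g)$ is an irreducible representation.
Ordered monomials are irreducible.

Let $g$ be an ordered monomial.
If an index $x$ is repeated in $g$, then $\Phi(g)$ embeds in some $\Delta[-x,x] \rtimes \pi'$, so $D_xg \ne 0$.
If an index $x>0$ occurs once, then $D_xg = 0$ only when the preceding factor has index $x-1$ and the same sign, or when $g$ begins with $\xi_x^-$ and $x = \frac12$.
In particular, the $v_d$ are the only ordered monomials killed by all $D_x$.

Let $\Cl_{\ge j}$ be the $\QQ$-subalgebra of $\Cl$ generated by the $\xi_i^\pm$ with $i \ge j$.

\begin{lem} \label{L:span}
\hfill
\begin{enumerate}
\item The image of a realization is spanned by irreducible representations.
Every irreducible representation killed by all foreign $D_\rho$ lies in such an image.
\item Let $j \in \II$ with $j \ge -\frac12$. An irreducible $g$ with $D_xg = 0$ for all $x<j$ lies in $\sum_v v\,\Cl_{\ge j}$, where $v$ runs over those $v_d$ whose indices are all less than $j$.
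\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\pi$ be irreducible and killed by all foreign $D_\rho$.
In \eqref{E:costd}, representations with foreign support commute with the $\Delta[a_i,b_i]$.
So $\tau$ is absent, and $\pi_0$ is killed by all foreign $D_\rho$.
By \cite[\S 2.5]{gi2}, the part of the parameter of $\pi_0$ other than the summands $S_{2x+1}$, $x \in \II$, is then square-integrable.
By \eqref{E:jac} it defines a supercuspidal datum $\cc$.
Hence the standard module of $\pi$ lies in some $\Phi_\cc(\M_d)$.

Conversely, let $I$ be a standard module in $\Phi_\cc(\M_d)$.
Its constituents are killed by all foreign $D_\rho$, by Lemma \ref{L:model}.
For a word $w$ of maximal length, $D_wI$ is a multiple of the supercuspidal representation of a unitary group which occurs in the supercuspidal support of $I$.
This representation lies in $\Phi_\cc(\M_d)$, so it is $\Phi_\cc(v_d)$, and it determines the space $\Phi_\cc(\M_d)$.
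Thus the standard modules of all constituents of $I$ lie in the same space, and (i) follows by unitriangularity.

(ii) Apply \eqref{E:costd} to $\pi = \Phi(g)$.
Since $D_{b_1}\pi \ne 0$, we have $-a_i > b_i \ge j$ for all $i$.
If $0 \le x<j$, then $x$ lies in each segment $[a_i,b_i]$, so that $\nu^x$ commutes with $\Delta[a_i,b_i]$. Hence $D_x\pi_0 = 0$.
By the remarks preceding the lemma, the part of the ordered monomial of $\pi_0$ with indices less than $j$ is one of the $v_d$.
So the standard module of $\pi$ lies in $\Phi(\sum_v v\,\Cl_{\ge j})$.
It is therefore killed by $D_x$ for $x<j$, and so are its constituents.
Again we conclude by unitriangularity.
\end{proof}

\subsection{Theta lifts as Clifford multiplication}

For a Witt tower and $i \in \II$, put
\[ \Psi_i(\pi) = \widehat{\vartheta_{2i+1}(\hat\pi)}. \]
By Proposition \ref{P:kudla}, $\Psi_i$ is $\A$-linear, commutes with foreign $D_\rho$, and satisfies
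\begin{equation} \label{E:psi}
 D_x\Psi_i = \Psi_iD_x + \delta_{x,i}\Psi_{i-1}.
\end{equation}
Right multiplication by $\xi_i^\epsilon$ satisfies the same relation.
Moreover, Lemma \ref{L:sing}, Proposition \ref{P:suff} and Howe duality give:
\begin{itemize}
\item[($*$)] Let $i \ge -\frac12$. On the irreducible representations of a given group which are killed by $D_x$ for all $x>i$, the map $\Psi_i$ takes values that are zero or irreducible, and its nonzero values are distinct.
\end{itemize}

\begin{prop} \label{P:clifford}
Let $\Phi$ be a realization of $\M_d$.
For each of the two Witt towers, there are a sign $\epsilon$ and a realization $\Phi'$ of $\M_{d+\epsilon}$ such that
\begin{equation} \label{E:clifford}
 \Psi_i(\Phi(g)) = \Phi'(g\,\xi_i^\epsilon) \qquad \text{for all $i \in \II$ and $g \in \M_d$.}
\end{equation}
The two towers give opposite signs.
\end{prop}

\begin{proof}
We first treat $g = v_d$, for which $\pi = \Phi(v_d)$ is supercuspidal.
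By \cite{ku}, there is $i_0$ such that $\Psi_i(\pi)$ is irreducible for $i \ge i_0$ and zero for $i<i_0$.
Let $S_a$ be the largest summand of this form in the parameter of $\pi$, with $a \in \{-1,0\}$ and $a \equiv l \bmod 2$ if there is none.
By \cite[Theorem 4.1]{ag}, the first occurrences of $\pi$ are at $l=-a$ and $l=a+2$.
This says that $i_0 = \pm(d-d_0)$.

Take $J>|i_0|$. By \eqref{E:psi}, the only word of maximal length of $\Psi_J(\pi)$ is $(J,J-1,\dots,i_0+1)$.
So $\Psi_J(\pi)$ is square-integrable by Casselman's criterion, and it is the image of an ordered monomial without repeated indices under some realization $\Phi'$.
This monomial is killed by $D_x$ for $x \ne J$ and by $D_{J+1}D_J$, so it equals $v_{d'}\xi_J^\epsilon$ for some $d'$ and $\epsilon$.
It follows that $\Psi_i(\pi) = \Phi'(v_{d'}\xi_i^\epsilon)$ for all $i$: for $i<J$ by \eqref{E:psi}, and for $i>J$ by induction and Lemma \ref{L:der}(ii).
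Now \eqref{E:first} gives $d'-d_0 = \pm(d-d_0)$.
After replacing $(\epsilon,\Phi')$ by $(-\epsilon,\Phi' \circ \kappa)$ if necessary, we have $d'=d$.

If $l$ is odd and $d=0$, this replacement is still available.
In that case, by linearity for $X_{00}$, the map $\Psi_J \circ \Phi$ sends the two irreducible elements $\xi_0^\pm\xi_0^\mp$ to the two representations $\Phi'(\xi_0^\pm\xi_0^\mp\xi_J^\epsilon)$ in some order.
The replacement reverses this order.
So we can arrange \eqref{E:clifford} for $g = \xi_0^\pm\xi_0^\mp$ and $i=J$, and it then follows for all $i$ as before.

We now argue by induction on the dimension of the parameter of $\Phi(g)$.
By $\A$-linearity, we may assume that $g$ is an ordered monomial in which no index occurs more than twice.

Suppose that $D_xg \ne 0$ for some $x \ne 0$.
For all large $J$, both $\Psi_J(\Phi(g))$ and $\Phi'(g\xi_J^\epsilon)$ are irreducible, and by induction they have the same nonzero image under $D_x$.
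They are therefore equal, by Lemma \ref{L:der}(ii).
Using \eqref{E:psi} and the induction hypothesis, we descend from $J$ to every $i$.

In the remaining case, if $g \ne v_d$, then $g = \xi_0^\pm\xi_0^\mp h$ with $h$ an ordered monomial with positive indices.
The case $h=1$ was settled above.
Otherwise, let $x$ be the smallest index in $h$ and put $g' = \xi_0^\mp\xi_0^\pm h$.
Then $g+g' = X_{00}h$, so $D_xg' = X_{00}D_xh \ne 0$.
Thus \eqref{E:clifford} holds for $g'$ and for $X_{00}h$, and hence for $g$.

Finally, suppose that both towers give the same sign $\epsilon$.
For large $J$, put $g = v_{d-\epsilon}\xi_J^\epsilon$.
The Aubert dual of $\Phi(g)$ is irreducible and $(2J+1)$-regular.
Since $g\xi_J^\epsilon = 0$, its lift $\theta_{2J+1}$ vanishes in both towers, which contradicts the conservation relation.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T:two}}}
\label{S:proof}

Throughout this section, $j = s_l-1 \ge -\frac12$.

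\subsection{Number operators}

Let $\KK$ be the fraction field of $\A$, so that $\M \subset \M \otimes_\A \KK$.
Consider the $\KK$-vector space with basis $e_i$ ($i \ge j$) and symmetric form $(e_i,e_k) = X_{ik}$.
For a vector $u$, define $\xi^\pm(u)$ by linearity from $\xi^\pm(e_i) = \xi_i^\pm$.

Let $I$ be a finite interval of indices $\ge j$, with $h$ elements.
The span of the $e_i$, $i \in I$, is nondegenerate.
Let $(u_i)_{i \in I}$ be its Gram--Schmidt basis, and put
\[ N_I = \sum_{i \in I} \frac{\xi^+(u_i)\,\xi^-(u_i)}{(u_i,u_i)}. \]
If $u_I$ denotes the orthogonal projection of $u$ to this span, then
\begin{equation} \label{E:number}
 \xi^\epsilon(u)\,N_I = N_I\,\xi^\epsilon(u) - \epsilon\,\xi^\epsilon(u_I).
\end{equation}
The $\xi^\pm(u_i)$ generate a matrix algebra over $\KK$.
Its simple right module is an exterior algebra on $h$ generators, on which $N_I$ acts by the degree, the $\xi^-(u_i)$ by exterior multiplications and the $\xi^+(u_i)$ by contractions.

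\begin{lem} \label{L:eigen}
Fix a realization of $\M_d$, an interval $I = [j+1,A]$ and an integer $q$ with $0 \le q \le h$. Then the space
\[ \{ g \in \M_d \mid \text{$D_xg = 0$ for all $x \ge j+2$, and $gN_I = qg$} \} \]
is spanned by irreducible elements.
\end{lem}

\begin{proof}
Let $\mathcal{H} \subset \M_d$ be the common kernel of the $D_x$ with $x \ge j+2$.
It is spanned by irreducible elements.
For $1 \le t \le h$, put $Q_t^\epsilon = \xi^\epsilon_{A-t+1} \cdots \xi^\epsilon_A$.

Multiply an element of $\mathcal{H}$ by the factors of $Q_t^\epsilon$ one at a time.
When we reach $\xi_i^\epsilon$, the element obtained so far is killed by $D_x$ for all $x>i$.
By Proposition \ref{P:clifford} and ($*$), right multiplication by $Q_t^\epsilon$ thus sends the irreducible elements of $\mathcal{H}$ to zero or to distinct irreducible elements, for a suitable realization.
So its kernel on $\mathcal{H}$ is spanned by irreducible elements.

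Suppose that $g \in \mathcal{H}$ and $gQ_t^\epsilon = 0$.
Applying the $D_x$ with $x \ge j+2$, we get $g\,\xi^\epsilon_{i_1} \cdots \xi^\epsilon_{i_t} = 0$ for all $i_1,\dots,i_t \in I$.
By the description of the simple module, $gQ_t^+ = 0$ therefore holds if and only if $g$ involves only eigenvalues of $N_I$ less than $t$.
Likewise, $gQ_t^- = 0$ if and only if $g$ involves only eigenvalues greater than $h-t$.
Our space is thus the intersection of the kernels of $Q^+_{q+1}$ and $Q^-_{h-q+1}$, where a condition with $t>h$ is omitted.
\end{proof}

\subsection{Columns}

For $I = \{i_1<\dots<i_h\}$ as above and $0 \le q \le h$, define the \emph{column}
\[
 P_I^q = \frac{1}{h!} \sum_{(\epsilon_1,\dots,\epsilon_h)} \ \sum_{w \in \mathfrak{S}_h} \sgn(w)\, \xi^{\epsilon_1}_{i_{w(1)}} \cdots \xi^{\epsilon_h}_{i_{w(h)}},
\]
where the first sum is over the sequences with exactly $q$ minus signs.
This expression is multilinear and alternating in the vectors $e_i$, so we may replace them by the $u_i$.
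It then becomes $\sum \xi^{\epsilon_1}(u_{i_1}) \cdots \xi^{\epsilon_h}(u_{i_h})$, whence
\begin{equation} \label{E:column}
 P_I^q\,N_I = q\,P_I^q.
\end{equation}

Let $\Cl'$ be defined like $\Cl_{\ge j}$, but with all the $X_{ik}$ ($i,k \ge j$) as variables.
Thus $\Cl' = \Cl_{\ge j}$ unless $j=-\frac12$, in which case $\Cl_{\ge j} = \Cl'/(X_{jj}-1)$.
Matrix units act on $\Cl'$ by derivations, with $E_{ik}\xi_r^\pm = \delta_{k,r}\xi_i^\pm$, and $D_x = E_{x-1,x}$ for $x>j$.
After restricting to finitely many indices, $\Cl'$ is a polynomial representation of a general linear group.

Let $\lambda = (\lambda_j \ge \lambda_{j+1} \ge \cdots)$ be a partition.
We regard the columns of its Young diagram as intervals, so that $[j,a]$ occurs $\lambda_a-\lambda_{a+1}$ times.

\begin{lem} \label{L:highest}
List the columns of $\lambda$ in any order as $I_1,\dots,I_r$.
Then the products $P_{I_1}^{q_1} \cdots P_{I_r}^{q_r}$ span the space of highest weight vectors of weight $\lambda$ in $\Cl'$.
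\end{lem}

\begin{proof}
These products are highest weight vectors of weight $\lambda$.
Specialize $X_{ik}$ to $0$ for $i \ne k$.
This is injective on highest weight vectors, because the translates of the diagonal matrices by the unipotent group are dense in the symmetric matrices.

After specialization, the weight space has a basis of products $\prod_i w_i$, where $w_i$ is a product of $\lambda_i$ factors $\xi_i^\pm$ with alternating signs.
Such a basis element is given by the initial sign of each nonempty row.
If $\lambda_i = \lambda_{i+1}$, the transposition of $i$ and $i+1$ acts on a highest weight vector by a sign.
Hence the dimension of our space is at most the number of orbits of basis elements under permutations of rows of equal length.

The product $P_{I_1}^{q_1} \cdots P_{I_r}^{q_r}$ specializes to a signed sum of distinct basis elements.
These correspond to the ways of filling the columns $I_t$ with signs, $q_t$ of them negative, so that the signs alternate along each row.
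So every basis element occurs in exactly one product.

An orbit is determined by the number of initial minus signs in each block of rows of equal length.
Each block is the last one met by some column, so these numbers can be recovered from $(q_1,\dots,q_r)$, one block at a time.
Thus different orbits occur in different products.
The nonzero products are therefore linearly independent, and there are at least as many of them as there are orbits.
\end{proof}

\subsection{Strings}

Let $g$ be a nonzero element of $\M$ or $\Cl'$.
Its \emph{string} $\kk = (k_{j+1},k_{j+2},\dots)$ is defined by taking, successively, $k_i$ maximal with $D_i^{k_i} \cdots D_{j+1}^{k_{j+1}}g \ne 0$.
We order strings lexicographically, regard $0$ as having smaller string than any nonzero element, and put
\[ \D_\kk = \cdots \frac{D_{j+2}^{k_{j+2}}}{k_{j+2}!} \cdot \frac{D_{j+1}^{k_{j+1}}}{k_{j+1}!}. \]
Since $j+1>0$, repeated use of Lemma \ref{L:der}(ii) gives:
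\begin{itemize}
\item[($**$)] If $g \in \M_d$ has string at most $\kk$, then so does every irreducible element occurring in $g$.
The operator $\D_\kk$ kills those with smaller string, and sends those with string $\kk$ to distinct irreducible elements.
\end{itemize}

\begin{prop} \label{P:eigen}
Let $g \in \M_d$ be irreducible for some realization, with $D_{j+1}g \ne 0$ and $D_xg = 0$ for $x \ne j,j+1$.
Let $\kk$ be its string, and let $A$ be the largest index with $k_A>0$.
Then there is an integer $q$ such that
\[ g\,N_{[j+1,A]} = q\,g \qquad \text{and} \qquad (\D_\kk g)\,N_{[j,A-1]} = q\,\D_\kk g. \]
\end{prop}

\begin{proof}
We shall construct elements $g_q \in \M_d$ such that:
\begin{itemize}
\item $g_q$ is killed by $D_x$ for $x \ge j+2$ and has string at most $\kk$;
\item $g_qN_{[j+1,A]} = q\,g_q$ and $(\D_\kk g_q)N_{[j,A-1]} = q\,\D_\kk g_q$;
\item $\sum_q \D_\kk g_q = \D_\kk g$.
\end{itemize}
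This will suffice.
Indeed, by Lemma \ref{L:eigen} every irreducible element occurring in $g_q$ has eigenvalue $q$, so no irreducible element occurs in two of the $g_q$.
By ($**$) and the last equation, $g$ occurs in one of them, say $g_q$, and $\D_\kk$ kills all the others.
Then $g$ has eigenvalue $q$, and $\D_\kk g = \D_\kk g_q$.

By Lemma \ref{L:span}(ii), we can write $g$ as a sum of terms $vf$, with $v$ as in that lemma and $f$ a weight vector in $\Cl'$.
We can do this so that a product of the $D_x$, $x>j$, kills $g$ if and only if it kills every $f$.
For $j \ge 0$, this holds because $\sum_v v\,\Cl_{\ge j}$ is a direct sum of copies of $\Cl'$.
For $j=-\frac12$, we have $v=1$, and $\xi_j^+\xi_j^-$ is an idempotent killed by the $D_x$, $x>j$.
The space $\xi_j^+\xi_j^-\Cl_{\ge j}$ maps bijectively to the image of $\Cl_{\ge j}$ in $\M$.
We lift $g$ to this space, decompose it by its weights at the indices $i>j$ and the parity of its weight at $j$, and homogenize each component with powers of $X_{jj}$.

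Each $f$ has string at most $\kk$, and $\D_\kk f = 0$ unless equality holds.
So fix one $f$ with string $\kk$, and let $\mu$ be its weight.
The operators $y_i = E_{ji}$ ($i>j$) commute with one another.
On vectors $p(y)f$, with $p$ a polynomial, $D_{j+1}$ acts by multiplication by $y_{j+1}$, while $D_x$ acts by $-y_x\,\partial/\partial y_{x-1}$ for $x \ge j+2$.
It follows that $\kk$ is weakly decreasing, and that $\D_\kk f$ is a nonzero multiple of $\prod_i y_i^{k_i-k_{i+1}}f$.
It also follows that the analogous monomial for any larger string kills $f$, since the result is obtained by applying further $D_x$ to some $D_i^{k_i+1}D_{i-1}^{k_{i-1}} \cdots D_{j+1}^{k_{j+1}}f = 0$.
Hence $\D_\kk f$ is a highest weight vector.

Let $\lambda$ be its weight, so that $\lambda_i = \mu_i-(k_i-k_{i+1})$ for $i>j$.
The $\lambda$-isotypic component of $f$ is nonzero, and it is a highest weight vector for the general linear group on the indices $i>j$.
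By the classical branching rule, $\lambda_{i-1} \ge \mu_i$ for $i>j$. In other words,
\[ k_i-k_{i+1} \le \lambda_{i-1}-\lambda_i. \]
We may therefore mark $k_i-k_{i+1}$ of the columns $[j,i-1]$ of $\lambda$, for each $i>j$.
Order the columns so that the last one is a marked column $[j,A-1]$, and expand $\D_\kk f$ by Lemma \ref{L:highest}.

In each product of this expansion, replace every marked factor $P^q_{[j,i-1]}$ by $P^q_{[j+1,i]}$.
The new product is killed by $D_x$ for $x \ge j+2$.
The operators $D_{j+1},\dots,D_i$, applied in this order, act exactly once on $P^q_{[j+1,i]}$ and return it to $P^q_{[j,i-1]}$, and they kill the unmarked factors.
So the new product has string at most $\kk$, and $\D_\kk$ sends it to the old one.

Multiply the new products by $v$ and sum over all terms $vf$.
Let $g_q$ be the component of charge $d$ in the part of this sum with last factor $P^q_{[j+1,A]}$.
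By \eqref{E:column}, these elements have the required properties.
\end{proof}

\subsection{Completion of the proof}

Let $\pi$ be as in Theorem \ref{T:two}, and suppose that it satisfies (EP).
By Lemma \ref{L:span}(i), we have $\hat\pi = \Phi(g)$ for some realization $\Phi$, and $g$ satisfies the hypotheses of Proposition \ref{P:eigen}.
Let $\kk$, $A$ and $q$ be as in that proposition.
We claim that
\begin{equation} \label{E:last}
 g\,\xi_j^\epsilon\,N_{[j+1,A]} = (q-\epsilon)\,g\,\xi_j^\epsilon \qquad \text{for both signs $\epsilon$.}
\end{equation}

We may assume that $g\xi_j^\epsilon \ne 0$.
Take the tower and the realization $\Phi'$ attached to $\epsilon$ by Proposition \ref{P:clifford}.
Since $l = 2j+1$, condition (EP) says that $g\xi_j^\epsilon$ is a nonzero multiple of the irreducible element $g'$ with $\Phi'(g') = \widehat{\theta_l(\pi)}$.

For $x \ne j$, the operator $D_x$ commutes with right multiplication by $\xi_j^\epsilon$.
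So $D_xg' = 0$ for $x \ne j,j+1$, and $g'$ has string at most $\kk$.
Under the Aubert involution, $\D_\kk$ corresponds to a word of $\pi$ whose letters are all negative.
By Lemma \ref{L:words}, this is also a word of $\theta_l(\pi)$.
Hence $\D_\kk g' \ne 0$, and $g'$ has string $\kk$.

By Proposition \ref{P:eigen}, the element $g'$ is an eigenvector of $N_{[j+1,A]}$, with the same eigenvalue as $\D_\kk g'$ has for $N_{[j,A-1]}$.
But $\D_\kk g'$ is a multiple of $(\D_\kk g)\xi_j^\epsilon$, and $j \in [j,A-1]$.
By \eqref{E:number}, this eigenvalue is $q-\epsilon$, which proves \eqref{E:last}.

Now let $u$ be the component of $e_j$ orthogonal to $e_{j+1},\dots,e_A$.
Comparing \eqref{E:last} with \eqref{E:number} and $gN_{[j+1,A]} = qg$, we find that
\[ g\,\xi^+(u) = g\,\xi^-(u) = 0. \]
Hence $g$ is killed by the anticommutator
\[ (u,u) = \frac{\det(X_{ik})_{j \le i,k \le A}}{\det(X_{ik})_{j+1 \le i,k \le A}}, \]
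which is a nonzero element of $\KK$.
So $g=0$, a contradiction.
This proves Theorem \ref{T:two}, and with it Theorem \ref{T:main}.

\section{\textbf{Examples}}
\label{S:ex}

We end by showing that the form of Theorem \ref{T:main} cannot be relaxed.

\subsection{The parts of ($\Theta$)}

Take $m=n=4$.
Let $\pi_\pm = \pi(S_2,\pm)$, so that $\pi_+$ is a twist of the Steinberg representation of $G_2^+$ and $\pi_-$ is a character of the compact group $G_2^-$.
Put $I_\pm = \nu^{1/2} \rtimes \pi_\pm$, a standard module of $G_4^\pm$.
Put $T_\pm = \pi(2S_2,\pm)$; both are tempered representations of $G_4^+$.
The module $I_-$ is irreducible, and there is an exact sequence
\[ 0 \longrightarrow T_+ \longrightarrow I_+ \longrightarrow L_+ \longrightarrow 0 \]
with $L_+$ irreducible.
Neither $I_-$ nor $L_+$ satisfies (L).

The root number of $S_2$ is $-1$.
So by Theorem \ref{T:prasad}(i), the theta lift exchanges $I_+$ with $I_-$ and $T_+$ with $T_-$. It follows that:
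\begin{itemize}
\item $I_-$ has no higher lifts, but $\Theta_{V^+}(I_-) = I_+$ is reducible;
\item $\Theta_{V^-}(L_+) = I_-$ is irreducible, and $L_+$ has no higher lifts to $\U(V^-)$;
\item $\Theta_{V^+}(L_+) = 0$, but $\Theta^1_{V^+}(L_+) = T_-$.
\end{itemize}

\subsection{The case $m<n$}

Every supercuspidal representation satisfies ($\Theta$).
If its parameter contains $S_{n-m}$, then its $L$-factor has a pole at $(m-n+1)/2$.

\subsection{General linear groups}
\label{SS:typeII}

For the pair $\GL_n(F) \times \GL_n(F)$, the analog of (L) in \cite{fsx}, \cite{clltz} is that $L(s,\pi)$ or $L(s,\pi^\vee)$ is holomorphic at $\frac12$.
With $\nu = |\det|_F$, let $\tau$ be the Langlands quotient of $\Delta[\frac12,\frac32] \times \Delta[-\frac12,\frac12]$, and put $\pi = \nu^{-1/2} \times \tau$.
This representation of $\GL_5(F)$ is irreducible by the criterion of \cite{lm}, and both of its $L$-factors have a pole at $\frac12$.

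However, the smooth vectors in $\Ext^i(\omega,\tau)$ form $\tau$ for $i=0$ and vanish for $i>0$ \cite{dr}.
These functors commute with $\nu^{-1/2} \times (\,\cdot\,)$ by \cite[Corollary 3.5]{clltz}.
So $\pi$ has an irreducible big theta lift and no higher lifts.

\end{document}
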